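# Random quadrature makes the Lagrange–Galerkin method unconditionally stable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Lagrange–Galerkin method is unconditionally stable if its integrals are computed exactly. In practice they are computed by quadrature, which has been known since 1988 to cause instability when the diffusion is small. We prove that, for elements of any degree $k$, every fixed quadrature rule that integrates the mass matrix exactly is unstable for pure transport. We then prove that a suitable random rule, redrawn at each time step, is unconditionally stable in mean square on every simplicial mesh. Its number of points depends only on $k$ and the dimension: 8 per triangle or 12 per tetrahedron for linear elements. For convection–diffusion, the resulting schemes conserve mass exactly and have high-order error bounds with constants independent of the viscosity. For the Navier–Stokes equations we obtain an $O(\tau^2+h^k)$ bound that includes the quadrature, has no explicit dependence on the viscosity, and needs no relation between the time step $\tau$ and the mesh size $h$.

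## 1. Introduction

The Lagrange–Galerkin (LG) method [7, 18] advances a finite element solution through the integrals
$$\int_K(\phi_h\circ X)\,v_h\,dx, \tag{1}$$
where $X(x)$ is the foot of the trajectory through $x$. The integrand is only piecewise smooth inside the element $K$. Most of the theory assumes that (1) is exact, while most codes use quadrature. Morton, Priestley and Süli [17] showed that standard rules make the method with linear elements unstable for pure transport.

Futai, Kolbe, Notsu and Suzuki [10] analyse a mass-preserving LG scheme of second order in time. They point out two limitations: quadrature destroys its mass conservation, and their constants depend on the viscosity $\nu$. We remove both, and we solve the underlying stability problem.

### Previous results

*With exact integrals.* For pure transport, the best general $L^2$ bound I know is of order
$$\varepsilon_h:=\min\{h^k,\;h^{k+1}\tau^{-1/2}\}. \tag{2}$$
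It is due to Bermejo, Carpio and Saavedra [1], building on [17] and Johnson [16]. Higher order in time is studied in [2, 4]. Süli [21] analysed the Navier–Stokes equations with $\nu$-dependent constants. Bermejo and Saavedra [3] obtained Reynolds-independent constants for a second-order scheme with local projection stabilization.

*With computable integrals.* Three kinds of stable schemes are known.

- Mass lumping or linear interpolation gives stability, but only first-order accuracy [15, 19].
- On uniform grids one can use area weighting [17] or centred or spline interpolation [9].
- One can linearize the velocity and intersect the mesh with its image at every step. Tabata and Uchiumi [22, 23] analyse this approach, which adds an $O(h^2)$ error. For the linear Oseen problem, Uchiumi [24] proves the $\nu$-independent bound $O(\tau+h^2+h^k)$.

To my knowledge, no high-order LG scheme on unstructured meshes using a fixed number of sample points per element has been proved unconditionally stable, uniformly in $\nu$.

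### New results

1. **No fixed rule works** (Theorem 1). For every $k\ge1$, every rule exact to degree $2k$ is unstable, however many points it has.
2. **A random rule works** (Theorems 2 and 3). At most $N(2+\log N)$ points per element suffice, where $N=\binom{k+d}{d}$. Stability holds for every mesh, time step and $\nu\ge0$. Mass is conserved in every realization.
3. **The rate (2) is retained** (Theorem 4). For convection–diffusion the error is $O(\tau^2+\varepsilon_h+\sqrt\nu\,h^k)$. Any order in time is attained for pure transport, and for convection–diffusion on periodic domains.
4. **Navier–Stokes** (Theorem 5). The velocity error is $O(\tau^2+h^k)$, with no stabilization parameter and no condition linking $\tau$, $h$ and $\nu$.
5. **The scheme of [10] has no viscosity-independent estimate**, even with exact integrals (Proposition 6).

The mechanism is as follows. Projecting a function $g$ onto piecewise polynomials removes the energy $\|g-\Pi g\|^2$. An unbiased random approximation of the projection adds energy equal to its variance. We make this variance smaller than the energy removed.

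For piecewise constants this resembles Glimm's random choice method [12]. Our rule combines Ermakov–Zolotukhin interpolation [8, 11] with optimally sampled stochastic gradient steps [13]. Related unbiased estimators appear in [6]. Random sampling has recently been used for projections onto finite element spaces [25] and for field transfer between meshes [26]. The new point here is the balance between variance and dissipation, which controls arbitrarily many successive steps.

### Notation

The domain $\Omega$ is a bounded Lipschitz polytope in $\mathbb R^d$ or a flat torus. On the torus, boundary conditions are omitted. The mesh is conforming and simplicial, with size $h\le1$. For $k\ge1$, let $V_h\subset W_h$ be the continuous and the discontinuous piecewise polynomials of degree at most $k$. Their $L^2$ projections are $P$ and $\Pi$. The $L^2$ and $H^j$ norms are $\|\cdot\|$ and $\|\cdot\|_j$. The time levels are $t_n=n\tau\le t_*$.

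## 2. Every fixed rule is unstable

Let $Q(F)=\sum_qw_qF(x_q)$ be a rule on $[0,1]$ with distinct nodes and nonzero real weights. Consider $\partial_t\phi+u(t)\partial_x\phi=0$ on a uniform periodic mesh with $J$ cells. One LG step with Courant number $c$ is the operator $L_c$ on $V_h$ for which $(L_c\phi,v)$ is the cellwise $Q$-approximation of $\int\phi(x-ch)v(x)\,dx$.

**Theorem 1.** *Let $k\ge1$ and let $Q$ be exact to degree $2k$. There are $J_0\in\mathbb N$ and $\lambda>1$, depending only on $k$ and $Q$, with the following property. For every multiple $J$ of $J_0$ and every $n$, there are $c_1,\dots,c_{2n}\in[0,1]$ such that*
$$\|L_{c_{2n}}\cdots L_{c_1}\|_{L^2\to L^2}\ge\lambda^n.$$

*Proof.* Scale so that $h=1$, and allow complex values.

*Step 1: Fourier reduction.* For small real $\xi$, let $V_\xi$ consist of the continuous piecewise polynomials of degree at most $k$ with $v(x+1)=e^{i\xi}v(x)$. If $\xi=2\pi/J_0$ and $J_0\mid J$, this is an invariant subspace of every $L_c$.

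The functions in $U=e^{-i\xi x}V_\xi$ are 1-periodic. Let $\langle\cdot,\cdot\rangle$ be the inner product of $L^2(0,1)$, and $P_U$ the orthogonal projection onto $U$. For continuous 1-periodic $f$, define $P_Qf\in U$ by
$$\langle P_Qf,g\rangle=Q(f\bar g)\qquad(g\in U).$$
If $f,g\in U$, then $f\bar g$ is a polynomial of degree at most $2k$ on $[0,1]$. Hence $P_Q$ is the identity on $U$. Up to the factor $e^{-i\xi c}$, the operator $L_c$ acts on $U$ as $M_cf=P_Q[f(\cdot-c)]$.

Write $P_Q1=1+r$ and $P_U1=1+s$. The nodal basis of $U$ is analytic in $\xi$. So both projections are analytic near $\xi=0$ and uniformly bounded in the maximum norm. Interpolating $e^{i\xi x}$ shows that $U$ contains a function $1+O(\xi^{k+1})$. Therefore $r,s=O(\xi^{k+1})$ uniformly.

*Step 2: an eigenvalue.* The average $\bar M=\int_0^1M_c\,dc$ satisfies $\bar Mf=\langle f,1\rangle(1+r)$. Thus $1+r$ is an eigenvector of $\bar MM_c$, with eigenvalue
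$$\lambda(c)=\langle M_c(1+r),1+s\rangle=Q\big((1+r(\cdot-c))(1+\bar s)\big).$$
From $Q(|1+s|^2)=\|1+s\|^2=1-\|s\|^2$ we get $\operatorname{Re}Q(s)=O(\xi^{2k+2})$. Also $\langle1+r,1\rangle=\langle1+r,1+s\rangle=Q(1+\bar s)$. Hence
$$\operatorname{Re}\lambda(c)=1+Q\big(\operatorname{Re}r(\cdot-c)\big)+O(\xi^{2k+2}),\qquad \int_0^1\operatorname{Re}r=O(\xi^{2k+2}). \tag{3}$$

*Step 3: the leading term changes sign.* On $[0,1]$ we have $e^{i\xi x}(1+r)=\sum_j(i\xi)^jp_j$ with polynomials $p_j$ of degree at most $k$. They are real, because $\xi\mapsto-\xi$ is complex conjugation. So $r=\sum_{j\ge k+1}(i\xi)^jr_j$ with real $r_j$, where
$$r_{k+1}=p_{k+1}-\frac{x^{k+1}}{(k+1)!},\qquad r_{k+2}=p_{k+2}-\frac{x^{k+2}}{(k+2)!}-x\,r_{k+1}.$$
These have degrees exactly $k+1$ and $k+2$.

Let $l$ be the even number in $\{k+1,k+2\}$, so that $l\le2k$. Then $\operatorname{Re}r=\xi^l\sigma+O(\xi^{l+2})$, where $\sigma$ is continuous, 1-periodic, and a nonconstant polynomial on $[0,1]$. In particular, $\sigma$ fails to be $C^\infty$ exactly at the integers. By (3), it has mean zero.

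The function $G(c)=\sum_qw_q\sigma(x_q-c)$ therefore has mean zero. Since $Q(x(1-x))=1/6$, some node lies in $(0,1)$, and $G$ is not smooth there. So $G\not\equiv0$, and $G(c_*)>0$ for some $c_*\in[0,1]$. By (3), $\lambda:=|\lambda(c_*)|>1$ when $\xi=2\pi/J_0$ is small enough.

Finally, $(\bar MM_{c_*})^n$ has norm at least $\lambda^n$ and is an average of products of $2n$ operators $M_c$. One of these products has norm at least $\lambda^n$. ∎

Adding integers to the $c_j$ does not change the norm, so large Courant numbers do not help.

## 3. The random rule

Let $\hat K$ be the reference simplex, with normalized Lebesgue measure $\mu$. A **$\theta$-sampler** is a random operator $Sg=\sum_{i=1}^Mg(x_i)\ell_i$. Its nodes $x_i\in\hat K$ have absolutely continuous laws, and the $\ell_i$ are random polynomials of degree at most $k$. Neither depends on $g$. We require, for all $g\in L^2$,
$$\mathbb E\,Sg=\Pi g,\qquad \mathbb E\|Sg-\Pi g\|^2\le\theta\,\|g-\Pi g\|^2. \tag{4}$$
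On $\hat K$, $\Pi$ denotes the projection onto polynomials of degree at most $k$.

**Theorem 2.** *Let $N=\binom{k+d}{d}$. There is a $\theta$-sampler with $\theta<1$ and $M\le N(2+\log N)$ nodes. For $k=1$ and $d=1,2,3$, one can take $M=4,8,12$, respectively.*

For comparison, the computations in [10] use fixed rules with 5, 7 and 15 nodes.

*Proof.* Let $p_1=1,p_2,\dots,p_N$ be an orthonormal basis of the polynomials. Put $\kappa(x,y)=\sum_ip_i(x)p_i(y)$ and $r=g-\Pi g$.

*Step 1: interpolation* [8, 11]. Expanding both determinants gives Andréief's identity
$$\int\det[f_i(x_j)]\det[g_i(x_j)]\,d\mu^N=N!\det[(f_i,g_j)].$$
So, with $\Delta=\det[p_i(x_j)]$, the function $\Delta^2/N!$ is a probability density. Draw $x_1,\dots,x_N$ from it, and let $g_0$ be the polynomial interpolating $g$ at these points.

By Cramer's rule, the $i$th coefficient of $g_0-\Pi g$ is $\Delta_i/\Delta$, where $\Delta_i$ is $\Delta$ with $p_i$ replaced by $r$. Since $r$ is orthogonal to every $p_j$, the identity gives
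$$\mathbb E(\Delta_i/\Delta)=0,\qquad \mathbb E(\Delta_i/\Delta)^2=\|r\|^2.$$
Thus $g_0$ satisfies (4) with equality and $\theta_0=N$.

*Step 2: corrections.* Suppose that $g_j$ satisfies (4) with equality and constant $\theta_j$. Draw an independent point $x$ with density $\kappa(x,x)/N$, and set
$$g_{j+1}=g_j+s_jZ,\qquad Z=N\,(g-g_j)(x)\,\frac{\kappa(x,\cdot)}{\kappa(x,x)},\qquad s_j=\frac{\theta_j}{N(1+\theta_j)}.$$
Let $d_j=g_j-\Pi g$. Since $\|\kappa(x,\cdot)\|^2=\kappa(x,x)$, integration over $x$ gives
$$\mathbb E_xZ=-d_j,\qquad \mathbb E_x\|Z\|^2=N\|g-g_j\|^2=N(\|r\|^2+\|d_j\|^2).$$
Hence $g_{j+1}$ satisfies (4) with equality and
$$\theta_{j+1}=\theta_j-2s_j\theta_j+s_j^2N(1+\theta_j)=\theta_j-\frac{\theta_j^2}{N(1+\theta_j)}. \tag{5}$$

The function $\Phi(\theta)=\log\theta-1/\theta$ is concave, with $\Phi'(\theta)=(1+\theta)/\theta^2>0$. Therefore $\Phi(\theta_{j+1})\le\Phi(\theta_j)-1/N$. For $m=\lfloor N(1+\log N)\rfloor$ this gives $\Phi(\theta_m)<\Phi(1)$. Take $Sg=g_m$, which uses $N+m$ nodes.

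For $N=2,3,4$, recursion (5) gives $\theta_2=20/21$, $\theta_5<0.92$ and $\theta_8<0.95$, respectively. ∎

**Remark.** One can also use a random rule of exactly the type in Theorem 1, at the price of more nodes. Apply Step 1 with degree $2k$, integrate the interpolant, and average $m$ independent copies. The resulting rule $Q$ is exact to degree $2k$ and unbiased, with $\operatorname{Var}Q(F)\le\|F\|^2/m$. Then $Sg=\sum_iQ(gp_i)p_i$ has $Sg-\Pi g=\sum_iQ(rp_i)p_i$. So (4) holds with $\theta=\max_x\kappa(x,x)/m$.

Fix a sampler with $\theta<1$ and map it affinely to each element. Summing over elements gives (4) for $S:L^2(\Omega)\to W_h$ on any mesh. Independence between elements is not needed, so one draw per time step suffices.

For every deterministic $v\in W_h$, (4) gives the basic inequality
$$\mathbb E\|Sg-v\|^2\le\|\Pi(g-v)\|^2+\theta\|(I-\Pi)(g-v)\|^2\le\|g-v\|^2. \tag{6}$$

We use independent copies $S^n$ at different time steps. Let $\mathbb E_{n-1}$ denote expectation conditional on $S^1,\dots,S^{n-1}$. For a nonnegative random sequence, write $Z_n\preceq\Lambda$ if
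$$\sup_n\mathbb EZ_n\le\Lambda\qquad\text{and}\qquad\mathbb P\Big(\sup_nZ_n>\Lambda/\delta\Big)\le\delta\quad\text{for all }\delta\in(0,1).$$
The second bound controls a single run at all time steps simultaneously. By a union bound, $Z_n\preceq\Lambda$ and $Z_n'\preceq\Lambda'$ imply $Z_n+Z_n'\preceq2(\Lambda+\Lambda')$.

**Lemma A.** *Let $Y_n,D_n\ge0$ be finite adapted sequences, with $Y_0$ deterministic. Suppose that*
$$\mathbb E_{n-1}(Y_n+D_n)\le\lambda_nY_{n-1}+\alpha_n$$
*with deterministic $\lambda_n\ge1$ and $\alpha_n\ge0$. Then*
$$Z_n:=Y_n+\sum_{j=1}^nD_j\preceq\Big(\prod_j\lambda_j\Big)\Big(Y_0+\sum_j\alpha_j\Big).$$

*Proof.* We have $\mathbb E_{n-1}Z_n\le\lambda_nZ_{n-1}+\alpha_n$. So $M_n=(\prod_{j>n}\lambda_j)(Z_n+\sum_{j>n}\alpha_j)$ is a nonnegative supermartingale that dominates $Z_n$. Now use $\mathbb EM_n\le M_0$ and Ville's maximal inequality $\mathbb P(\sup_nM_n>M_0/\delta)\le\delta$. ∎

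## 4. Convection–diffusion

Consider
$$D\phi-\nu\Delta\phi=f,\qquad D\phi:=\partial_t\phi+\nabla\cdot(u\phi), \tag{7}$$
with $u=0$ and $\nu\,\partial\phi/\partial n=0$ on $\partial\Omega$. The velocity need not be divergence free.

### 4.1 The schemes and their stability

Let $X^n$ be a deterministic bi-Lipschitz map of $\Omega$ onto itself, approximating the backward flow from $t_n$ to $t_{n-1}$. Following Rui and Tabata [20], put
$$T^ng=\gamma^n\,g\circ X^n,\qquad\gamma^n=|\det\nabla X^n|,\qquad\Gamma_n=\|\gamma^n\|_{L^\infty}\ge1.$$
A change of variables gives $\int T^ng=\int g$ and $\|T^ng\|^2\le\Gamma_n\|g\|^2$. For $g\in V_h$, define
$$R^ng=PS^nT^ng+\frac1{|\Omega|}\int_\Omega(g-S^nT^ng)\,dx\ \in V_h.$$
Computing $R^ng$ requires $M$ feet per element, integrals of polynomials, and a mass-matrix solve.

By construction, $\int R^ng=\int g$. Moreover,
$$R^ng=PT^ng+P_0(S^n-\Pi)T^ng,$$
where $P_0$ is the orthogonal projection onto the mean-zero functions in $V_h$. So $\mathbb ER^n=PT^n$. Since $\|(I-\Pi)w\|\le\|(I-P)w\|$ for every $w$, (4) gives, for deterministic $g,v\in V_h$,
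$$\mathbb E\|R^ng-v\|^2\le\|P(T^ng-v)\|^2+\theta\|(I-P)(T^ng-v)\|^2\le\|T^ng-v\|^2. \tag{8}$$

Let $\phi_h^0\in V_h$ and $f_h^n\in W_h$ approximate the data.

**Scheme I.** Find $\phi_h^n\in V_h$ such that
$$(\phi_h^n-R^n\phi_h^{n-1},v)+\nu\tau(\nabla\phi_h^n,\nabla v)=\tau(f_h^n,v)\qquad(v\in V_h).$$

**Scheme II.** Set $\psi_h^0=\phi_h^0$, $\beta_1=3$, and $\beta_n=2$ for $n\ge2$. With $A=R^n\phi_h^{n-1}$ and $B=R^n\psi_h^{n-1}$, find $\phi_h^n\in V_h$ such that
$$(3\phi_h^n-2A-B,v)+\beta_n\nu\tau(\nabla\phi_h^n,\nabla v)=\beta_n\tau(f_h^n,v)\qquad(v\in V_h).$$
Then set $\psi_h^n=2\phi_h^n-A$.

Scheme II is the two-step backward differentiation formula along trajectories, started by backward Euler. Unlike [10], it moves both history variables by the same one-step map. All matrices are symmetric positive definite and deterministic.

In these variables, Dahlquist's G-stability identity [5] reads
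$$2(3e-2a-b,e)=\|e\|^2+\|2e-a\|^2-\|a\|^2-\|b\|^2+\|e-b\|^2, \tag{9}$$
as one checks by expanding.

**Theorem 3.** *Take any mesh, any $\tau>0$, any $\nu\ge0$, and $f_h^n=0$. Let $Y_n=\|\phi_h^n\|^2$ for Scheme I and $Y_n=\|\phi_h^n\|^2+\|\psi_h^n\|^2$ for Scheme II. Then:*

1. *$\int\phi_h^n=\int\phi_h^0$ in every realization.*
2. *$\mathbb E\phi_h^n$ is the solution of the same scheme with exact integration.*
3. *$Y_n+2\nu\tau\sum_{j=1}^n\|\nabla\phi_h^j\|^2\preceq Y_0\prod_j\Gamma_j$.*

*If the maps $X^n$ preserve volume, then $Y_n$ is a supermartingale and is almost surely bounded for all time.*

*Proof.* For part 1, take $v=1$ and use induction. Part 2 follows from linearity, independence and $\mathbb ER^n=PT^n$.

For part 3, take $v=2\phi_h^n$. Use $2(e-a,e)\ge\|e\|^2-\|a\|^2$ for Scheme I, and (9) for Scheme II. Then (8) with $v=0$ gives
$$\mathbb E_{n-1}\big(Y_n+2\nu\tau\|\nabla\phi_h^n\|^2\big)\le\Gamma_nY_{n-1}.$$
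Apply Lemma A. The last assertion is the case $\Gamma_n=1$. ∎

### 4.2 Error estimates

Assume now that the meshes are shape regular and quasi-uniform, so that
$$\|y-Py\|+h\|\nabla(y-Py)\|\le Ch^j\|y\|_j\qquad(1\le j\le k+1).$$
Let $u$ be smooth on $\bar\Omega\times[0,t_*]$, and assume
$$\|\phi_h^0-\phi(0)\|+\max_n\|f_h^n-f(t_n)\|\le Ch^{k+1}.$$
Let $X^n$ be one backward step of an explicit Runge–Kutta method of order $p$ for $\dot x=u(x,t)$. We take $\tau\le\tau_0\le1/2$, where $\tau_0$ depends only on $u$ and that method.

Constants $C$ may depend on $\Omega,t_*,k,\theta$, the Runge–Kutta method, the mesh regularity, and norms of the data and the solution. They do not otherwise depend on $h$, $\tau$ or $\nu\in[0,1]$. For a sequence $e$, write
$$\mathcal E_n(e)=\|e^n\|^2+\nu\tau\sum_{j=1}^n\|\nabla e^j\|^2.$$

**Theorem 4.** *Let $\phi\in C([0,t_*];H^{k+1})$ solve (7), and let $\varepsilon_h$ be given by (2).*

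**(a)** *Suppose that $p\ge2$ and that the space-time derivatives of $\phi$ up to order three lie in $C([0,t_*];L^2)$. Then Scheme II satisfies*
$$\mathcal E_n(\phi_h-\phi)\preceq C(\tau^2+\varepsilon_h+\sqrt\nu\,h^k)^2.$$

**(b)** *If $\nu=0$ and $f=0$, then Scheme I satisfies*
$$\|\phi_h^n-\phi(t_n)\|^2\preceq C(\tau^p+\varepsilon_h)^2.$$

**(c)** *Let $\Omega$ be a torus, and let $f$ and $\phi(0)$ be smooth. Let $\phi_{h,\ell}$ be computed by Scheme I with step $\tau/\ell$, for $1\le\ell\le p$. Define weights by $\sum_\ell\omega_\ell\ell^{-j}=\delta_{j0}$ for $0\le j<p$. Then the Richardson extrapolation $\Phi_h^n=\sum_\ell\omega_\ell\phi_{h,\ell}^{\ell n}$ satisfies*
$$\mathcal E_n(\Phi_h-\phi)\preceq C(\tau^p+\varepsilon_h+\sqrt\nu\,h^k)^2.$$

We first record some facts about trajectories. Let $\mathcal X(s;t,x)$ be the exact trajectory through $x$ at time $t$. Put
$$\mathcal T_{t,s}g=\big(g\circ\mathcal X(s;t,\cdot)\big)\det\nabla\mathcal X(s;t,\cdot),$$
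and write $\mathcal X^n=\mathcal X(t_{n-1};t_n,\cdot)$ and $\mathcal T^n=\mathcal T_{t_n,t_{n-1}}$. These operators are uniformly bounded on each $H^j$, and $\mathcal T_{t,s}\mathcal T_{s,r}=\mathcal T_{t,r}$. Liouville's formula gives
$$\partial_s\big(\mathcal T_{t,s}g(s)\big)=\mathcal T_{t,s}Dg(s). \tag{10}$$
Applying (10) to a time-independent $g$ yields
$$\|\mathcal T^ng-g\|_j\le C\tau\|g\|_{j+1}\qquad(0\le j\le k). \tag{11}$$

If $F$ vanishes outside $\Omega$ and has Lipschitz constant less than one, then $\mathrm{id}-F$ is a bi-Lipschitz bijection of $\mathbb R^d$ that fixes the complement of $\Omega$. It therefore maps $\Omega$ onto itself. The same conclusion holds for periodic $F$ on the torus. For small $\tau_0$, this applies to $X^n$, to the Runge–Kutta stages, and to every convex combination of $X^n$ and $\mathcal X^n$. All these maps have Jacobian $1+O(\tau)$.

The local error estimate for the trajectory equation and its variational equation gives $\|X^n-\mathcal X^n\|_{W^{1,\infty}}\le C\tau^{p+1}$. Differentiating $g$ along the convex combinations, we conclude that
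$$\|T^ng\|\le(1+C\tau)\|g\|,\qquad\|(T^n-\mathcal T^n)g\|\le C\tau^{p+1}\|g\|_1. \tag{12}$$

**Lemma B.** *For deterministic $g\in V_h$ and $y\in H^{k+1}$,*
$$\mathbb E\|R^ng-P\mathcal T^ny\|^2\le(1+C\tau)\|g-Py\|^2+C\tau(\tau^p+\varepsilon_h)^2\|y\|_{k+1}^2.$$

*Proof.* Drop the index $n$ and put $\eta=y-Py$. We prove the bound for each entry of the minimum in (2).

*The bound with $h^k$.* We have $Tg-P\mathcal Ty=T(g-Py)+\delta$, where
$$\delta=(T-\mathcal T)Py-(\mathcal T-I)\eta+(I-P)(\mathcal Ty-y).$$
By (12), and by (11) with $j=0$ and $j=k$, we get $\|\delta\|\le C\tau(\tau^p+h^k)\|y\|_{k+1}$. Now use (8) and $(a+b)^2\le(1+\tau)a^2+(1+1/\tau)b^2$.

*The bound with $h^{k+1}\tau^{-1/2}$.* We adapt Johnson's argument [16], using the dissipation that the variance leaves over. Put $G=Tg-\mathcal Ty$ and $\zeta=(I-P)\mathcal Ty$, so that $Tg-P\mathcal Ty=G+\zeta$. By (8) and $\theta(a+b)^2\le a^2+\frac\theta{1-\theta}b^2$,
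$$\mathbb E\|Rg-P\mathcal Ty\|^2\le\|PG\|^2+\theta\|(I-P)G+\zeta\|^2\le\|G\|^2+\frac\theta{1-\theta}\|\zeta\|^2.$$
Since $G=T(g-y)+(T-\mathcal T)y$ and $g-Py\perp\eta$,
$$\|G\|^2\le(1+C\tau)\big(\|g-Py\|^2+\|\eta\|^2\big)+C\tau^{2p+1}\|y\|_1^2.$$
Finally, $\|\eta\|^2+\|\zeta\|^2\le C\tau\,(h^{k+1}\tau^{-1/2})^2\|y\|_{k+1}^2$. ∎

*Proof of Theorem 4(a).* Define
$$y^n=\phi(t_n),\qquad z^0=y^0,\qquad z^n=2y^n-\mathcal T^ny^{n-1}. \tag{13}$$
Both sequences are bounded in $H^{k+1}$. The expression $3y^n-2\mathcal T^ny^{n-1}-\mathcal T^nz^{n-1}$ equals $3(y^1-\mathcal T^1y^0)$ for $n=1$. For $n\ge2$ it equals $3y^n-4\mathcal T^ny^{n-1}+\mathcal T^n\mathcal T^{n-1}y^{n-2}$.

Expand $s\mapsto\mathcal T_{t_n,s}\phi(s)$ at $s=t_n$, using (10). The expression is then $\beta_n\tau D\phi(t_n)$, up to $O(\tau^2)$ in $L^2$ for $n=1$ and $O(\tau^3)$ for $n\ge2$. Hence, for $v\in V_h$,
$$(3y^n-2\mathcal T^ny^{n-1}-\mathcal T^nz^{n-1},v)+\beta_n\nu\tau(\nabla y^n,\nabla v)=\beta_n\tau(f_h^n,v)+(\rho^n,v). \tag{14}$$
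With $\sigma_1=1/2$ and $\sigma_n=\tau$ for $n\ge2$, the residuals satisfy
$$\sum_n\|\rho^n\|^2/\sigma_n\le C(\tau^2+h^{k+1})^2. \tag{15}$$

Set $\eta^n=y^n-Py^n$ and
$$e^n=\phi_h^n-Py^n,\quad\tilde e^n=\psi_h^n-Pz^n,\quad a=A-P\mathcal T^ny^{n-1},\quad b=B-P\mathcal T^nz^{n-1}.$$
Subtracting (14) from the scheme gives $\tilde e^n=2e^n-a$ and
$$(3e^n-2a-b,v)+\beta_n\nu\tau(\nabla e^n,\nabla v)=\beta_n\nu\tau(\nabla\eta^n,\nabla v)-(\rho^n,v). \tag{16}$$
Take $v=2e^n$, and use (9) and Young's inequality. With $Y_n=\|e^n\|^2+\|\tilde e^n\|^2$,
$$(1-\sigma_n)\big(Y_n+\nu\tau\|\nabla e^n\|^2\big)\le\|a\|^2+\|b\|^2+3\nu\tau\|\nabla\eta^n\|^2+\|\rho^n\|^2/\sigma_n. \tag{17}$$
Lemma B, applied conditionally, gives
$$\mathbb E_{n-1}(\|a\|^2+\|b\|^2)\le(1+C\tau)Y_{n-1}+C\tau(\tau^2+\varepsilon_h)^2.$$
The product $\prod_n(1+C\tau)/(1-\sigma_n)$ is bounded, $Y_0\le Ch^{2k+2}$, and $h^{k+1}\le\varepsilon_h$. So Lemma A and (15) give the claimed bound for $\mathcal E_n(e)$. The deterministic quantity $\mathcal E_n(\eta)$ obeys the same bound. ∎

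*Proof of Theorem 4(b) and (c).* Let $y^n$ be any deterministic sequence, bounded in $H^{k+1}$, with $y^0=\phi(0)$ and
$$(y^n-\mathcal T^ny^{n-1},v)+\nu\tau(\nabla y^n,\nabla v)=\tau(f_h^n,v)+(\rho^n,v),\qquad\|\rho^n\|\le C\tau(\tau^p+h^{k+1}). \tag{18}$$
Put $e^n=\phi_h^n-Py^n$. Subtract (18) from Scheme I and test with $2e^n$ to get
$$(1-\tau)\|e^n\|^2+\nu\tau\|\nabla e^n\|^2\le\|R^n\phi_h^{n-1}-P\mathcal T^ny^{n-1}\|^2+C\nu\tau h^{2k}+\|\rho^n\|^2/\tau.$$
Lemmas A and B yield
$$\mathcal E_n(\phi_h-y)\preceq C(\tau^p+\varepsilon_h+\sqrt\nu\,h^k)^2. \tag{19}$$
For (b), take $y^n=\phi(t_n)=\mathcal T^ny^{n-1}$.

For (c), set $c_0=\phi$. For $1\le j<p$, define $c_j$ by
$$(D-\nu\Delta)c_j=-\sum_{i=1}^j\frac{(-1)^i}{(i+1)!}D^{i+1}c_{j-i},\qquad c_j(0)=0.$$
On the torus, a solution of $(D-\nu\Delta)c=F$ satisfies $\frac d{dt}\|c\|_m^2\le C_m\|c\|_m^2+\|F\|_m^2$ for every $m$, uniformly in $\nu\ge0$. Time derivatives are bounded through the equation. By induction, all $c_j$ are smooth, with bounds uniform in $\nu\in[0,1]$.

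By (10), every smooth $g$ satisfies
$$g(t_n)-\mathcal T^ng(t_{n-1})=\sum_{i=0}^{p-1}\frac{(-1)^i\tau^{i+1}}{(i+1)!}D^{i+1}g(t_n)+O(\tau^{p+1}).$$
Comparing powers of $\tau$ shows that $y_\tau=\sum_{j<p}\tau^jc_j$ satisfies (18). Since $\sum_\ell\omega_\ell\,y_{\tau/\ell}=\phi$, the claim follows by applying (19) to each of the $p$ runs. ∎

## 5. The Navier–Stokes equations

Let $d\in\{2,3\}$ and $k\ge2$. Consider
$$\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla\pi=f,\qquad\nabla\cdot u=0,\qquad u|_{\partial\Omega}=0.$$
On the torus we allow $\nu=0$, which gives the Euler equations.

Let $Z_h$ consist of the fields in $V_h^d$ that are divergence free and vanish on $\partial\Omega$. Let $I_h$ be the $H^1$-orthogonal projection onto $Z_h$. For the error estimate we assume
$$\|w-I_hw\|_1\le Ch^k\|w\|_{k+1} \tag{20}$$
for all divergence-free $w\in H^{k+1}$ that vanish on $\partial\Omega$. This follows from inf-sup stability of the Scott–Vogelius pair. That stability holds for $k\ge d$ on barycentric refinements of shape-regular meshes [14].

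For a field $U$ and a step $s$, define the explicit midpoint map
$$\Psi_U(x)=x-sU(H_U(x)),\qquad H_U(x)=x-\tfrac s2U(x).$$

**Scheme III.** Start from $\psi_h^0=u_h^{-1}=u_h^0\in Z_h$. At step $n$:

1. Set $U=\frac32u_h^{n-1}-\frac12u_h^{n-2}$, $m_n=\max\{1,\lceil\tau\|\nabla U\|_{L^\infty}^2\rceil\}$ and $s=\tau/m_n$. Let $X^n=\Psi_U^{m_n}$ be the $m_n$-fold iterate.
2. Compute $A=S^n(u_h^{n-1}\circ X^n)$ and $B=S^n(\psi_h^{n-1}\circ X^n)$ componentwise.
3. Find $u_h^n\in Z_h$ such that
$$(3u_h^n-2A-B,v)+\beta_n\nu\tau(\nabla u_h^n,\nabla v)=\beta_n\tau(f_h^n,v)\qquad(v\in Z_h).$$
Then set $\psi_h^n=2u_h^n-A\in W_h^d$.

Each step solves one symmetric generalized Stokes problem. Only the trajectories are substepped, and $m_n=1$ whenever $\|\nabla U\|_{L^\infty}\le\tau^{-1/2}$.

**Theorem 5.** **(a)** *There are $\tau_d,C_d>0$, depending only on $d$, such that for every mesh, every $\nu\ge0$, every $\tau\le\tau_d$ and $f_h^n=0$,*
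$$\|u_h^n\|^2+\|\psi_h^n\|^2+2\nu\tau\sum_{j=1}^n\|\nabla u_h^j\|^2\preceq2e^{C_dt_*}\|u_h^0\|^2.$$

**(b)** *Let the meshes be shape regular and quasi-uniform, and assume (20). Suppose that $u\in C^{k+2}(\bar\Omega\times[0,t_*])$ and*
$$\|u_h^0-u(0)\|+\max_n\|f_h^n-f(t_n)\|\le Ch^k.$$
*Then, for all $h\le1$ and $\tau\le\tau_0$,*
$$\mathcal E_n(u_h-u)\preceq C(\tau^2+h^k)^2.$$
*The constants $C$ and $\tau_0$ depend on $\nu\in[0,1]$ only through the assumed bounds on $u$ and the data.*

**Lemma C.** *Let $U$ be divergence free and $L$-Lipschitz, with $U=0$ on $\partial\Omega$. Let $m\ge\max\{1,\tau L^2\}$ be an integer, $s=\tau/m$ and $\tau\le\tau_d$. Then $\Psi_U$ is a bi-Lipschitz map of $\Omega$ onto itself, and*
$$\|g\circ\Psi_U^j\|^2\le e^{C_d\tau}\|g\|^2\qquad(0\le j\le m). \tag{21}$$
*If $\bar U$ is $\bar L$-Lipschitz and vanishes on $\partial\Omega$, then*
$$\|\Psi_U^m-\Psi_{\bar U}^m\|\le C(d,\bar L)\,\tau\,\|U-\bar U\|. \tag{22}$$

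Neither constant depends on $L$. This is why no condition linking $\tau$ and $h$ is needed.

*Proof.* Extend the fields by zero, or periodically. We have $(sL)^2\le\tau/m$. For small $\tau_d$, both $H_U$ and $\Psi_U$ are therefore bi-Lipschitz maps of $\Omega$ onto itself, and $\det\nabla H_U\ge1/2$. Almost everywhere,
$$\nabla\Psi_U=I-s(\nabla U)\circ H_U+O(s^2L^2).$$
The middle term has trace zero, so $\det\nabla\Psi_U\ge1-C(sL)^2\ge e^{-C_d\tau/m}$. This proves (21).

Pointwise,
$$|\Psi_U-\Psi_{\bar U}|\le s\,|(U-\bar U)\circ H_U|+\tfrac12s^2\bar L\,|U-\bar U|.$$
Hence $\|\Psi_U-\Psi_{\bar U}\|\le Cs\|U-\bar U\|$. Each iterate $\Psi_{\bar U}^j$ with $j\le m$ has Lipschitz constant at most $e^{\tau\bar L}$. Telescoping gives
$$\|\Psi_U^m-\Psi_{\bar U}^m\|\le e^{\tau\bar L}\sum_{j=0}^{m-1}\|(\Psi_U-\Psi_{\bar U})\circ\Psi_U^j\|.$$
Now (22) follows from (21). ∎

*Proof of Theorem 5.* In this proof $T^ng=g\circ X^n$. The map $X^n$ is determined by the previous steps, so (6) applies conditionally. Part (a) follows by testing with $2u_h^n$ and using (9), (6), (21) and Lemma A. We prove (b) in four steps.

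*Step 1: comparison functions.* Put $y^n=u(t_n)$ and define $z^n$ as in (13). The exact flow preserves volume, so $\mathcal T^ng=g\circ\mathcal X^n$. The pressure gradient is orthogonal to $Z_h$. Therefore (14) holds for $v\in Z_h$, and (15) holds with $h^k$ in place of $h^{k+1}$.

Let $\eta^n=y^n-I_hy^n$. Then
$$\|\eta^n\|_1\le Ch^k,\qquad\|\eta^n-\eta^{n-1}\|\le C\tau h^k,\qquad\|\nabla\eta^n\|_{L^\infty}\le C. \tag{23}$$
The first two bounds follow from (20). For the third, compare $I_hy^n$ with the Lagrange interpolant. An inverse inequality bounds the gradient of their difference by $Ch^{k-d/2}\le C$.

Define the affine map $J^ng=I_hy^n+\Pi(g-y^n)\in W_h^d$. By (11), each
$$g\in\{y^n,\ z^n,\ \mathcal T^ny^{n-1},\ \mathcal T^nz^{n-1}\}$$
satisfies $\|g-y^n\|_k\le C\tau$. For these $g$,
$$\|g-\eta^n-J^ng\|=\|(I-\Pi)(g-y^n)\|\le C\tau h^k. \tag{24}$$
Set
$$e^n=u_h^n-J^ny^n,\quad\tilde e^n=\psi_h^n-J^nz^n,\quad a=A-J^n\mathcal T^ny^{n-1},\quad b=B-J^n\mathcal T^nz^{n-1}.$$
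Then $e^n\in Z_h$ and $\tilde e^n=2e^n-a$. Also
$$3J^ny^n-2J^n\mathcal T^ny^{n-1}-J^n\mathcal T^nz^{n-1}=\Pi(3y^n-2\mathcal T^ny^{n-1}-\mathcal T^nz^{n-1}).$$
So (16) holds for $v\in Z_h$. Inequality (17) follows, again with $Y_n=\|e^n\|^2+\|\tilde e^n\|^2$.

*Step 2: the feet.* Let $\bar U=u(t_n-\tau/2)$. By Taylor expansion, both $\mathcal X^n(x)$ and the time-$\tau$ flow of $-\bar U$ equal
$$x-\tau\bar U+\tfrac12\tau^2\,\bar U\cdot\nabla\bar U+O(\tau^3).$$
The midpoint approximation $\Psi_{\bar U}^{m_n}$ differs from the latter flow by $O(\tau s^2)$. By (22) and (23), it follows that for $n\ge2$
$$\|X^n-\mathcal X^n\|\le C\tau\big(\|e^{n-1}\|+\|e^{n-2}\|+\tau^2+h^k\big). \tag{25}$$
For $n=1$ the bound is $C\tau(\tau+h^k)$.

*Step 3: the transport error.* For $g\in\{y^{n-1},z^{n-1}\}$, put $\delta(g)=T^nJ^{n-1}g-J^n\mathcal T^ng$. By (24) and (21), up to a term of norm at most $C\tau h^k$,
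$$\delta(g)=(T^n-\mathcal T^n)(g-\eta^{n-1})+(\eta^n-\eta^{n-1})+(I-\mathcal T^n)\eta^{n-1}.$$
The function $g-\eta^{n-1}$ is uniformly Lipschitz by (23). Using also (11), we get
$$\|\delta(g)\|\le C\|X^n-\mathcal X^n\|+C\tau h^k. \tag{26}$$
By (6),
$$\mathbb E_{n-1}\|a\|^2\le\|T^ne^{n-1}+\delta(y^{n-1})\|^2,\qquad\mathbb E_{n-1}\|b\|^2\le\|T^n\tilde e^{n-1}+\delta(z^{n-1})\|^2. \tag{27}$$

*Step 4: conclusion.* Let $\varepsilon=\tau^2+h^k$ and $D_n=\nu\tau\|\nabla e^n\|^2$. We have $Y_0\le C\varepsilon^2$. For $n=1$, (26) gives $\|\delta(g)\|\le C\varepsilon$, so (17) and (27) give $\mathbb E(Y_1+D_1)\le C\varepsilon^2$.

For $n\ge2$, combine (17), (21) and (25)–(27) with Young's inequality:
$$\mathbb E_{n-1}(Y_n+D_n)\le(1+C_1\tau)Y_{n-1}+C_1\tau Y_{n-2}+C\tau\varepsilon^2.$$
Apply Lemma A to $Y_n+C_1\tau Y_{n-1}$, with $Y_{-1}=0$ and $\lambda_n=1+2C_1\tau$. This gives $\mathcal E_n(e)\preceq C\varepsilon^2$. Together with (23), it proves (b). ∎

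**Cost of the trajectories.** An inverse inequality and (23) give
$$\mathbb Em_n\le1+C\tau+C\tau h^{-2-d}(\tau^2+h^k)^2.$$
For $k\ge d$ this is bounded at any fixed Courant number. Theorem 5 itself needs no such restriction.

## 6. Why the two-step scheme had to be changed

The scheme of [10] uses the feet $x-\tau u(x,t_n)$ and $x-2\tau u(x,t_n)$ for its two history terms. The second differs by $O(\tau^2)$ from a composition of two one-step maps. On a fine mesh this is enough to cause instability.

**Proposition 6.** *The constants in the $\ell^\infty(L^2)$ stability and error estimates of [10, Theorems 2 and 3] cannot be chosen independently of $\nu$, even with exact integration.*

*Proof.* Take $\Omega=(-3,3)$, $t_*=1$ and $u=t\chi(x)$, where $\chi\in C_c^\infty(\Omega)$ equals 1 on $[-2,2]$. Use linear elements with $\tau=1/m$ and $h=\tau^2$, for large $m$. Let $\phi_h^0$ be the hat function at 0, and first set $\nu=0$ and $f=0$.

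On $[-2,2]$ the two feet are $x-nh$ and $x-2nh$, and the Jacobians equal one. By induction, $\phi_h^n$ is supported in $[-h,h+n^2h]\subset[-2,2]$, and the scheme reduces to
$$\phi_h^1=\phi_h^0(\cdot-h),\qquad3\phi_h^n=4\phi_h^{n-1}(\cdot-nh)-\phi_h^{n-2}(\cdot-2nh).$$
Put $b_n=(-1)^{n(n+1)/2}\sum_j(-1)^j\phi_h^n(jh)$. Then $b_0=b_1=1$ and $3b_n=4b_{n-1}+b_{n-2}$. Since $|b_n|\le Ch^{-1}\|\phi_h^n\|$,
$$\|\phi_h^m\|\ge c\,m^{-2}(4/3)^m.$$
For fixed $m$ the discrete solution is continuous in $\nu$. So this bound, with $c/2$ in place of $c$, holds for all sufficiently small $\nu>0$. This excludes uniform stability.

For the error estimate, choose $w\in C_c^\infty(-1,1)$ with the same integrals against linear functions on $(-1,0)$ and on $(0,1)$ as $1-|x|$. Take the exact solution $\phi=w((x-t^2/2)/h)$, with $f=-\nu\partial_x^2\phi$. As $\nu\to0$, the source tends to zero. The initial value used in [10] tends to $P\phi(0)$, which is the hat function. For small enough $\nu=\nu(m)$, the error is thus exponentially large in $m$, while every Sobolev norm of $\phi$ grows only polynomially. ∎

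## 7. Scope

The positive results hold in mean square and with high probability. Theorem 1 shows that a fixed rule exact to degree $2k$ cannot give a deterministic counterpart. The mass correction in $R^n$ is global, and neither local conservation nor positivity is claimed.

As usual for viscosity-independent estimates, the error constants involve norms of the exact solution, which boundary layers can make large. For fixed $\nu$, we have not proved the $L^2$ rate $h^{k+1}$ that duality gives with exact integration. Pressure estimates, and orders above two in time with both diffusion and boundaries, are not treated.
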